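\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\title{Comment on the Tuning of a Hopf Cochlea:\\
Viscous Coupling Replaces Subcriticality at All Sound Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Resonance has guided the theory of hearing since Helmholtz, and for a quarter
of a century the resonators have been modeled as Hopf oscillators. Where their
control parameter $\mu$ must lie is still debated. Stoop and Kern
(cond-mat/0311577) argued that $\mu<0$ is required, because at $\mu=0$ the
constant-gain regime is lost and the bandwidth collapses. Recent numerical
models with viscous coupling point the other way. We decide the question by
proof for a cochlea whose oscillators interact through a long-wave fluid with
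friction, and through a longitudinal coupling with viscous part $D$. For all
$\mu\le cD^{1/3}$, which includes critical and weakly supercritical tuning,
this cochlea forgets its initial state at a rate of at least $cD^{1/3}$. The
constant $c>0$ is the same for every waveform and every sound level. A
constant-gain regime and a level-independent lower bound on the bandwidth
follow. The exponent $1/3$ is optimal: we find the threshold of spontaneous
oscillation, $\mu\sim\Lambda D^{1/3}$, with its exact constant.
\end{abstract}

\maketitle

Egu\'{\i}luz et al.\ \cite{Eguiluz} and Camalet et al.\ \cite{Camalet} traced
the main nonlinear properties of the ear to a Hopf bifurcation. Magnasco
\cite{Magnasco} and Duke and J\"ulicher \cite{Duke} combined critical
oscillators, $\mu=0$, with a wave on the basilar membrane (BM). Stoop and Kern
\cite{Comment} objected to this tuning. A critical oscillator driven at
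resonance with amplitude $F$ responds as $F^{1/3}$ however small $F$ is, and
its bandwidth vanishes as $F^{2/3}$. They reported that passive BM couplings
did not repair the resulting abrupt response curves in their simulations, and
concluded that $\mu<0$ for sustained sounds (see also \cite{Kern,TwoTone}).

The closest later work is numerical. Ver Hulst et al.\ \cite{VerHulst} obtain
realistic tuning curves without critical slowing down from critical
oscillators with viscoelastic coupling and energy pumping. Vidyunmathi and
Joseph \cite{Joseph} observe that coupling broadens the tuning and delays
compression. Murakami \cite{Murakami} finds that a linear model with a viscous
organ of Corti can be stable although its sections are unstable in isolation.
On the analytical side, it is known that diffusion combined with a frequency
gradient stabilizes the rest state of an oscillator array
\cite{Ermentrout,Sellier}. Without a fluid, the linearization is a complex
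Airy operator, whose eigenvalues contain the scale $D^{1/3}$ \cite{Almog}. The
same mechanism is called enhanced dissipation in fluid mechanics \cite{Wei}.
For a different class of nonlinear cochlear models, Xin and Qi \cite{Xin}
proved well-posedness and constructed multi-tone solutions.

None of these results controls the relaxation of the cochlea during an
arbitrary loud sound. The nonlinearity then acts on perturbations as a damping
of unlimited size that varies in place and time. Such a damping need not speed
up the decay, since it can clamp parts of the BM and trap vibrations between
them, and spectral methods do not apply to it. Our main result is that it
cannot destroy the rate $D^{1/3}$.

We use the Hopf normal form for the complex BM velocity $z(x,t)$, with the
viscous and elastic coupling of \cite{Vilfan} and long-wave hydrodynamics as
in \cite{Duke}, to which we add friction. In dimensionless units, with the
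base at $x=0$ and the apex at $x=1$,
\begin{align}
z_t&=(\mu+i\omega(x))z-(1+i\beta)|z|^2z+Dd\,z_{xx}+p,
 & z(0,t)&=z(1,t)=0, \label{bm}\\
p_{xx}&=\rho z_t+Rz,
 & p_x(0,t)&=-F(t),\quad p(1,t)=0. \label{fluid}
\end{align}
Here $p$ is the pressure difference, the continuous function $F$ is the drive
at the stapes, and $\rho,R>0$ are the inertia and the friction of the fluid.
The tonotopic map $\omega\in C^2[0,1]$ satisfies $\omega'<0$ on $[0,1]$. We
take $0<D\le1$ and $d=1-i\alpha$, where $\alpha\ge0$ is the ratio of elastic
to viscous coupling. We assume $|\beta|<\sqrt3$, the familiar condition that
excludes bistability of a single forced critical oscillator. Throughout,
\[
\ell=D^{1/3},
\]
and $\|\cdot\|$ is the norm of $L^2(0,1)$. In Theorems 1 and 2 and their
proofs, constants depend only on $\omega(\cdot),\rho,R,\alpha,\beta$. The
value of $C$ may change from line to line.

Let $K$ be the inverse of $-\partial_x^2$ with boundary conditions
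$f'(0)=f(1)=0$. Its kernel is $1-\max(x,y)$, and
$\int\bar w\,Kw=\|(Kw)'\|^2\le\|w\|^2$. Eliminating $p$ gives
\begin{equation}
(1+\rho K)z_t=(\mu+i\omega-RK)z+Dd\,z_{xx}-(1+i\beta)|z|^2z+(1-x)F(t).
\label{model}
\end{equation}
The linear part generates an analytic semigroup. On finite time intervals, the
energy identity bounds $z$ in $L^\infty_tL^2_x\cap L^2_tH^1_x\subset L^6_{x,t}$,
so the cubic term is square integrable. By standard parabolic theory, initial
data in $H^1_0$ therefore yield a unique global solution, continuous in
$H^1_0$, with $z_t$ and $z_{xx}$ locally square integrable. All solutions
below are of this class.

Our first statement is that critical tuning causes no critical slowing down,
whatever the sound.

\medskip\noindent\textbf{Theorem 1.} \emph{There is $c>0$ such that, for all
$0<D\le1$ and all $\mu\le c\ell$, any two solutions $z_1,z_2$ with inputs
$F_1,F_2$ satisfy}
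\begin{equation}
\|z_1(t)-z_2(t)\|\le2\sqrt{1+\rho}\;e^{-c\ell t}\|z_1(0)-z_2(0)\|
+2\int_0^te^{-c\ell(t-s)}|F_1(s)-F_2(s)|\,ds. \label{main}
\end{equation}

To prove this, put $w=z_1-z_2$, $b=\sqrt{1+\beta^2}<2$ and $\kappa=3b/(2-b)$.
The difference of the cubic terms is $Nw=(1+i\beta)(2V_1w+V_2\bar w)$, where
$V_1=\int_0^1|z_2+sw|^2ds$ and $V_2=\int_0^1(z_2+sw)^2ds$. As $|V_2|\le V_1$,
we have $\re(\bar uNu)\ge(2-b)V_1|u|^2$ and $|Nu|\le3bV_1|u|$. Hence
\begin{equation}
|u|\,|Nu|\le\kappa\re(\bar uNu)\qquad\text{for all }u\in\mathbb C.
\label{sector}
\end{equation}
By a \emph{damping} we mean any measurable, locally bounded family $N(x,t)$ of
real-linear maps of $\mathbb C$ that obeys (\ref{sector}). We shall show that,
for every damping and every $\mu\le c\ell$, solutions of
\begin{equation}
(1+\rho K)w_t=(\mu+i\omega-RK)w+Dd\,w_{xx}-Nw+g \label{lin}
\end{equation}
satisfy
\begin{equation}
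\|w(t)\|\le2\sqrt{1+\rho}\;e^{-c\ell t}\|w(0)\|
+2\int_0^te^{-c\ell(t-s)}\|g(s)\|\,ds. \label{duhamel}
\end{equation}
This contains (\ref{main}).

Consider first $\mu=0$ and $g=0$. With $P=-Kw$ and $n=Nw$,
\begin{equation}
w_t=i\omega w+Dd\,w_{xx}-n+\rho P_t+RP. \label{w}
\end{equation}
The energy $E=\|w\|^2+\rho\|P_x\|^2$ obeys
$\frac12E'=-D\|w_x\|^2-R\|P_x\|^2-\re\int\bar wn$. Used directly, with
$\|w\|^2\le\|P_x\|\|w_x\|$, this identity gives only a rate of order $D^{1/2}$.
To do better, normalize $E(0)=1$, put $T=1/\ell$, and write $\iint$ for the
integral over $(0,1)\times(0,T)$. Define
\begin{equation}
\epsilon=\iint\big(D|w_x|^2+R|P_x|^2+\re\bar wn\big)
=\tfrac12\big(1-E(T)\big)\in(0,\tfrac12]. \label{eps}
\end{equation}
Then $\|w(t)\|\le1$ and $\iint|w||n|\le\kappa\epsilon$. We need a lower bound
on $\epsilon$ that is independent of $N$ and $D$.

We have no bound on the force $n$, but we do have one on the product $wn$,
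which is the term that appears in the equation for $w^2$. We shall therefore
work with a modified square of $w$. Lemmas 1 and 2 remove the fluid from its
equation, and Lemma 3 exploits the frequency gradient.

\medskip\noindent\textbf{Lemma 1.} $|P|\le C\epsilon^{1/4}$ \emph{on}
$[0,1]\times[0,T]$.

\smallskip\noindent\emph{Proof.} Put $v=-\rho P$ and $q=w+v$. Then
\[
q_t=i\omega w+RP+Dd\,w_{xx}-n,\qquad v=Gq,
\]
where $G=\rho(\rho-\partial_x^2)^{-1}$ has the boundary conditions of $K$. The
kernel of $G$ is bounded and nonnegative, and
\[
G1=1-\frac{\cosh(\sqrt\rho\,x)}{\cosh\sqrt\rho}
\le\theta:=1-\frac1{\cosh\sqrt\rho}<1 .
\]
Let $I\subset[0,T]$ be any closed interval of length $h=\sqrt\epsilon$. By
(\ref{eps}), there is $t_0\in I$ with $D\|w_x(t_0)\|^2+R\|P_x(t_0)\|^2\le h$.

Let $J(x)$ be the interval swept by $\re v(x,t)$ for $t\in I$. Its endpoints
are $\rho$-Lipschitz in $x$, because $|P_x|\le\|w\|\le1$. Let $\tau(x,t)$ be
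$\re q(x,t)$ minus the nearest point of $J(x)$, and put $\tau_0=\tau(\cdot,t_0)$.
For $t\in I$ we have $|\tau|\le|w|$ and $|\tau_x|\le|w_x|+C$. Moreover,
$\tau_t=\re q_t$ almost everywhere on $\{\tau\ne0\}$.

Let $\psi(s,s_0)$ be $s-s_0$ clipped to the interval $[-|s|,|s|]$. This is a
Lipschitz function of $(s,s_0)$. Put $\Psi(s,s_0)=\int_{s_0}^s\psi(u,s_0)\,du$.
On at least half of the segment between $s_0$ and $s$, both $|u|$ and $|u-s_0|$
are at least $|s-s_0|/6$. Thus $\Psi\ge(s-s_0)^2/12$.

The function $\psi(\tau,\tau_0)$ is bounded by $|\tau|\le|w|$, so it vanishes
where $\tau=0$ and at $x=0,1$. One integration by parts gives
\[
\Big|\frac{d}{dt}\int\Psi(\tau,\tau_0)\,dx\Big|
=\Big|\int\psi(\tau,\tau_0)\re q_t\,dx\Big|
\le C+\int|w||n|\,dx+CD\big(\|w_x\|^2+\|w_x(t_0)\|^2\big).
\]
Integrating from $t_0$, we find $\|\tau(t)-\tau_0\|^2\le Ch$ on $I$.
For $s,t\in I$,
\[
|\re q(x,t)-\re q(x,s)|\le|J(x)|+|\tau(x,t)-\tau(x,s)| .
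\]
Applying $G$ yields $\max|J|\le\theta\max|J|+C\sqrt h$, so
$\max|J|\le C\sqrt h$. The same argument applies to $\im v$. Finally,
$|P(x,t_0)|\le\|P_x(t_0)\|\le C\sqrt h$. \eop

\noindent\textbf{Lemma 2.} \emph{There are a solution $r$ of
$r_t=i\omega r+\rho P_t+RP$ and a Lipschitz function $\delta(x)$ such that, for
$0\le t\le T$,}
\[
|r(x,t)|\le\delta(x),\qquad\|\delta\|^2\le C\sqrt\epsilon,\qquad
D\iint\big(|r_x|^2+|\delta'|^2\big)\le C\epsilon .
\]

\noindent\emph{Proof.} We use the Carleson--Hunt theorem on the line
\cite{Carleson}. Combined with Plancherel's identity, it states that for all
$f\in L^2(0,\infty)$,
\begin{equation}
\int_{\mathbb R}\;\sup_{t>0}\Big|\int_0^te^{-iks}f(s)\,ds\Big|^2dk
\le C\int_0^\infty|f(s)|^2ds. \label{carleson}
\end{equation}
Define
\[
B(x,t)=\int_0^te^{-i\omega(x)s}P(x,s)\,ds,\qquad B^*(x)=\max_{0\le t\le T}|B(x,t)|,
\]
\[
r=\rho P+(R+i\rho\omega)e^{i\omega t}B,\qquad
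\delta=\rho\max_{x,t}|P|+B^*\max_x|R+i\rho\omega| .
\]
Then $r$ solves the stated equation, and $|r|\le\delta$. Since
$P(x,s)=-\int_x^1P_y(y,s)\,dy$,
\[
B^*(x)\le\int_0^1\max_{0\le t\le T}
\Big|\int_0^te^{-i\omega(x)s}P_y(y,s)\,ds\Big|\,dy .
\]
Minkowski's inequality, the substitution $k=\omega(x)$ and (\ref{carleson})
give $\|B^*\|^2\le C\iint|P_x|^2\le C\epsilon$. With Lemma 1, this bounds
$\|\delta\|$. Next,
\[
B_x=-i\omega'\Big(tB-\int_0^tB\,ds\Big)+\int_0^te^{-i\omega s}P_x\,ds .
\]
Therefore $|B_x|$, $|\delta'|$ and $|r_x-\rho P_x|$ are all at most
$CTB^*+C\big(T\int_0^T|P_x|^2dt\big)^{1/2}$. This function of $x$ has norm at
most $CT\sqrt\epsilon$. The last claim follows from $DT^3=1$. \eop

\noindent\textbf{Lemma 3.} \emph{If $S_t=2i\omega S+X_x+Y$ in distributions on
$(0,1)\times(0,T)$, with $S,S_x,X,Y$ integrable, then}
\[
\ell\iint|S|\le C\iint\big(\ell^2|S_x|+\ell^{-1}|X|+|Y|\big).
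\]

\noindent\emph{Proof.} Cover $[0,1]$ by subintervals $[x_1,x_1+\ell]$, almost
every point lying in at most two. On each, multiply by $e^{-2i\omega(x_1)t}$
and rescale place and time to the unit square. It then suffices to prove
$\iint|S|\le C\mathcal E$, with $\mathcal E=\iint(|S_\xi|+|X|+|Y|)$, for
solutions of $S_t=i\sigma(\xi)S+X_\xi+Y$ on the unit square. Here
$|\sigma|\le C$ and $\sigma'\le-2\min|\omega'|$.

Fix smooth $\varphi_1,\varphi_2\ge0$ of integral one, supported in
$(0,\frac13)$ and $(\frac23,1)$. Put $m_j(t)=\int\varphi_jS\,d\xi$ and
$\sigma_j=\int\varphi_j\sigma\,d\xi$. We have $|S-m_j|\le\int|S_\xi|\,d\xi$.
Hence $\int_0^1|m_1-m_2|\,dt\le\mathcal E$ and
$\int_0^1|m_j'-i\sigma_jm_j|\,dt\le C\mathcal E$. The latter gives
$m_j(t)=m_j(0)e^{i\sigma_jt}+O(\mathcal E)$.

Multiply $m_1-m_2$ by $e^{-i\sigma_1t}$ and integrate. This yields
\[
|m_1(0)|\le\theta_1|m_2(0)|+C\mathcal E,\qquad
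\theta_1=\Big|\int_0^1e^{i(\sigma_2-\sigma_1)t}dt\Big|,
\]
and the same holds with the indices exchanged. Since
$|\sigma_1-\sigma_2|\ge\frac23\min|\omega'|$, the number $\theta_1$ is bounded
away from $1$. Thus $|m_j|\le C\mathcal E$, and the claim follows. \eop

\noindent\emph{Proof of Theorem 1.} The function $y=w-r$ solves
$y_t=i\omega y+Dd\,w_{xx}-n$. Put
\[
S=f(y,\delta),\qquad f(y,\delta)=(|y|-\delta)_+^2\,\frac{y^2}{|y|^2},
\qquad f(0,\delta)=0 .
\]
The gradient of $f$ is bounded by $C(|y|-\delta)_+$. The second derivatives are
bounded on $\{|y|>\delta\ge0\}$, by homogeneity. So $f$ has a Lipschitz
gradient. Because $|r|\le\delta$, we have $(|y|-\delta)_+\le|w|$, and hence
$|\nabla f(y,\delta)|\le C|w|$.

Let $f_y$ be the real differential in $y$. The symmetry
$f(e^{i\phi}y,\delta)=e^{2i\phi}f(y,\delta)$ implies $f_y[iy]=2if$. Therefore
$S$ satisfies the equation of Lemma 3, with
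\[
X=Df_y[d\,w_x],\qquad Y=-D(\partial_xf_y)[d\,w_x]-f_y[n].
\]
Put $\Gamma=|w_x|+|r_x|+|\delta'|$. Then $D\iint\Gamma^2\le C\epsilon$ by
Lemma 2, and
\[
\ell^2|S_x|+\ell^{-1}|X|+|Y|\le C\big(\ell^2|w|\Gamma+D\Gamma^2+|w||n|\big).
\]
As $\ell\iint|w|^2\le1$, Lemma 3 and the Cauchy--Schwarz inequality give
$\ell\iint|S|\le C\sqrt\epsilon$. Now $|w|\le|S|^{1/2}+2\delta$, and $E$ is
nonincreasing. Thus
\[
1-2\epsilon=E(T)\le\ell\int_0^TE\,dt
\le2\ell\iint|S|+8\|\delta\|^2+\rho\epsilon/R\le C\sqrt\epsilon .
\]
It follows that $\epsilon\ge\epsilon_0$, for a constant
$\epsilon_0\in(0,\frac38]$ independent of $N$ and $D$.

Define $c$ by $e^{-6c}=1-2\epsilon_0$. Time shifts of dampings are dampings,
so we may iterate. The propagator of (\ref{w}) from time $s$ to time $t$ then
has norm at most $2e^{-3c\ell(t-s)}$ with respect to $E^{1/2}$. If $\mu<0$, we
absorb it in $N$, which preserves (\ref{sector}) because $\kappa\ge1$. If
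$0\le\mu\le c\ell$, the perturbation $\mu(1+\rho K)^{-1}$ has norm at most
$\mu$, and Gronwall's inequality lowers the rate by at most $2\mu\le2c\ell$.
Finally, $\|w\|\le E^{1/2}\le\sqrt{1+\rho}\,\|w\|$, and $(1+\rho K)^{-1}g$ has
energy at most $\|g\|^2$. Duhamel's formula gives (\ref{duhamel}). \eop

Secondly, we turn to sustained tones, for which the objections of
\cite{Comment} were raised. On $H^2\cap H^1_0$, define
\[
Q(\lambda)=\lambda(1+\rho K)+RK-\mu-i\omega-Dd\,\partial_x^2 .
\]
As a compact perturbation of $-Dd\,\partial_x^2$, this is a Fredholm operator
of index zero into $L^2$. A response $Z(x)e^{i\Omega t}$ to the tone
$Fe^{i\Omega t}$ solves
\begin{equation}
Q(i\Omega)Z+(1+i\beta)|Z|^2Z=(1-x)F. \label{tone}
\end{equation}

\noindent\textbf{Theorem 2.} \emph{Let $\mu\le c\ell$. For every
$F\in\mathbb C$ and $\Omega\in\mathbb R$, Eq.~(\ref{tone}) has exactly one
solution $Z_\Omega$, and $Z_\Omega e^{i\Omega t}$ attracts all solutions of
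(\ref{model}). The linear response $Z^0_\Omega=FQ(i\Omega)^{-1}(1-x)$ exists,
and}
\begin{align}
\|Z_\Omega\|&\le C|F|\ell^{-1/2}, &
\max_x|Z_\Omega|&\le C|F|\ell^{-1}, \label{gain}\\
\|Z_\Omega-Z^0_\Omega\|&\le C\,\frac{|F|^2}{D}\,\|Z^0_\Omega\|, &
\max_x|Z_\Omega-Z^0_\Omega|&\le C|F|^3\ell^{-4}, \label{linear}\\
\|Z_{\Omega'}-Z_\Omega\|&\le C\,\frac{|\Omega'-\Omega|}{\ell}\,\|Z_\Omega\|, &
\max_x|Z_{\Omega'}-Z_\Omega|&\le C|F|\,|\Omega'-\Omega|\,\ell^{-2}. \label{band}
\end{align}

By (\ref{linear}), the gain is constant for $|F|\ll\sqrt D$, also at $\mu=0$.
By (\ref{band}), at any level the frequency must move by an amount of order at
least $D^{1/3}$ before the vibration pattern changes by a fixed fraction. At
each place, the slope of the gain curve $Z_\Omega(x)/F$ is bounded
independently of the level. Abrupt responses therefore do not develop as
$F\to0$.

\smallskip\noindent\emph{Proof.} Suppose $Q(i\Omega)W+NW=g$, with a
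time-independent damping $N$. Then $We^{i\Omega t}$ solves (\ref{lin}) with the
damping $e^{i\Omega t}Ne^{-i\Omega t}$ and the source $ge^{i\Omega t}$. Letting
$t\to\infty$ in (\ref{duhamel}) gives $\|W\|\le C\|g\|/\ell$. Testing the
equation with $\bar W$ gives
\[
D\|W'\|^2+R\|(KW)'\|^2\le\mu\|W\|^2+\|g\|\|W\|\le C\|g\|^2/\ell .
\]
We also have $\max|W|^2\le2\|W\|\|W'\|$ and
$|\int(1-x)W|=|KW(0)|\le\|(KW)'\|$. Altogether,
\begin{equation}
\ell\|W\|+\ell^{3/2}\max|W|+\ell^{1/2}\Big|\int(1-x)W\Big|\le C\|g\|.
\label{res}
\end{equation}
In particular $Q(i\Omega)+N$ is injective, and hence invertible.

Let $Z$ solve (\ref{tone}), and take $N=(1+i\beta)|Z|^2$. The operator
$Q(i\Omega)+N$ is symmetric for the bilinear form $\int f_1f_2$. Solve
$(Q(i\Omega)+N)W=\bar Z$. Then
\[
\|Z\|^2=F\int(1-x)W\le C|F|\ell^{-1/2}\|Z\| .
\]
Testing (\ref{tone}) with $\bar Z$ gives
$D\|Z'\|^2+R\|(KZ)'\|^2\le\mu\|Z\|^2+|F|\|(KZ)'\|$, so that
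$D\|Z'\|^2\le C|F|^2$. This proves (\ref{gain}). With $N=0$, the same bounds
hold for $Z^0_\Omega$.

These bounds and (\ref{tone}) control $Z$ in $H^2$, so the set of $F$ for which
(\ref{tone}) is solvable is closed. It is open by the implicit function
theorem, because the derivative of the cubic term is a damping. It contains
$0$, and is thus all of $\mathbb C$. Theorem 1 gives uniqueness and attraction.

For (\ref{linear}), apply (\ref{res}) to $W=Z_\Omega-Z^0_\Omega$, for which
$g=-(1+i\beta)|Z^0_\Omega|^2Z^0_\Omega$. For (\ref{band}), apply it at the
frequency $\Omega'$ to $W=Z_{\Omega'}-Z_\Omega$, for which
$g=-i(\Omega'-\Omega)(1+\rho K)Z_\Omega$. In both cases $NW$ is the difference
of two cubic terms, and (\ref{gain}) completes the estimate. \eop

Thirdly, we show that the order $D^{1/3}$ cannot be improved, either in the
rate or in the range of $\mu$. Let $-j_n$ be the zeros of the Airy function
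$\Ai$, with $j_1=2.338\ldots$, and put $\vartheta=\arctan\alpha$. From here on
we assume $|\omega'(1)|\le|\omega'(0)|$, as holds for an exponential tonotopic
map.

\medskip\noindent\textbf{Theorem 3.} \emph{Fix $m\in\mathbb R$ and let
$\mu=m\ell$. As $D\to0$, the largest real part of an eigenvalue of
(\ref{model}), linearized at the silent state, is $(m-\Lambda+o(1))\ell$, where}
\begin{equation}
\Lambda=j_1\,(1+\alpha^2)^{1/6}\,|\omega'(1)|^{2/3}\cos\frac{\pi+\vartheta}{3}>0 .
\label{Lambda}
\end{equation}

For $\alpha=0$ the threshold is $\mu\approx1.169\,(D\omega'(1)^2)^{1/3}$. This
is the value known without a fluid \cite{Almog}. The fluid is not a small
perturbation, because away from the apex it acts on a peak of width $\ell$ with
a strength of order $\ell$. What has to be shown is that it creates no less
stable mode. The reason is the absorption of a wave at its resonant place,
described by Lighthill \cite{Lighthill}.

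Put $a_0=|\omega'(0)|$ and $a_1=|\omega'(1)|$. The local problems at the base
($e=0$, upper sign) and the apex ($e=1$, lower sign) are
\begin{equation}
-dV''\pm ia_e\xi V=\nu V,\qquad V(0)=0,\qquad V\in L^2(0,\infty). \label{airy}
\end{equation}
The square integrable solutions of the differential equation are the multiples
of $\Ai(k_e\xi-\nu/(dk_e^2))$, where $k_e^3=\pm ia_e/d$ and $|\arg k_e|<\pi/3$.
The eigenvalues are therefore
\[
\nu_{e,n}=j_n\,(|d|a_e^2)^{1/3}\exp\big(i(\pm\pi-\vartheta)/3\big),
\]
and the least real part among them is $\re\nu_{1,1}=\Lambda$.

\medskip\noindent\textbf{Lemma 4.} \emph{Suppose that, along a sequence
$\ell\to0$, we have $\mu=m\ell$, $\re\lambda=O(\ell)$, $U\neq0$ and
$\|Q(\lambda)U\|=o(\ell)\|U\|$. Then there are $e$ and $n$ such that
$(\mu+i\omega(e)-\lambda)/\ell\to\nu_{e,n}$ along a subsequence.}

\smallskip\noindent\emph{Proof.} Constants may now depend on the sequence, and
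we pass to subsequences freely. Normalize $\|U\|^2=1/\ell$. Put
$\Omega=\im\lambda$, $\zeta=R+\rho\lambda$, $p=-\zeta KU$ and
$H=\lambda-\mu-i\omega-Dd\,\partial_x^2$. Then
\[
HU=p+g,\qquad p''=\zeta U,\qquad\|g\|=o(\ell^{1/2}).
\]
The real part of $\int\bar UQ(\lambda)U=o(1)$ shows that
$D\|U'\|^2+\|(KU)'\|^2\le C$. The imaginary part then shows that $\Omega$ is
bounded. So $p$ is bounded in $H^1$, and is uniformly H\"older continuous with
exponent $\frac12$.

For $\Delta\ge\ell$, test $HU=p+g$ with $\bar U\sigma/(\sigma^2+\Delta^2)$,
where $\sigma=\Omega-\omega$, and take imaginary parts. The quantity
$\mathcal X=\int\sigma^2|U|^2/(\sigma^2+\Delta^2)$ satisfies
\[
\mathcal X\le C(\mathcal X/\Delta)^{1/2}
+C\Delta^{-1}\big(D\|U'\|^2+\|g\|\|U\|\big)+CD\Delta^{-2}\|U\|\|U'\| .
\]
Hence $\mathcal X\le C/\Delta$, and
\begin{equation}
\int_{|\omega-\Omega|\ge\Delta}|U|^2\le C/\Delta . \label{tail}
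\end{equation}
Let $x_\ell\in[0,1]$ minimize $|\omega-\Omega|$. Since $\|U\|^2=1/\ell$,
Eq.~(\ref{tail}) forces $\Omega-\omega(x_\ell)=O(\ell)$. We may thus write
$\lambda=\mu+i\omega(x_\ell)-\ell\nu$ and assume that $\nu$ and $x_\ell$
converge.

We claim that $p(x_\ell)\to0$. If $x_\ell\to1$, this follows from $p(1)=0$. For
the other cases, put $a=|\omega'(x_\ell)|$ and introduce the classical profile
of a viscous critical layer,
\[
A(s)=\int_0^\infty e^{(\nu+is)t-da^2t^3/3}\,dt,\qquad
\mathcal A(x)=\frac1\ell\,A\Big(\frac{\omega(x)-\omega(x_\ell)}{\ell}\Big).
\]
Integration by parts gives $-(\nu+is)A-da^2A''=1$, and also
\[
|A^{(k)}(s)|\le\frac{C}{(1+|s|)^{k+1}}\quad(k\le2),\qquad
A(s)=\frac{is+O(1)}{1+s^2}.
\]
Fourier inversion gives $\int_{\mathbb R}\re A\,ds=\pi$. Furthermore,
\[
H\mathcal A=1-d\big((\omega'^2-a^2)A''+\ell\omega''A'\big)=1+O(\ell).
\]
For $\varphi\in H^1_0$ we have
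\[
\int(HU)\varphi\mathcal A-\int U\varphi\,H\mathcal A
=Dd\int\varphi'(U'\mathcal A-U\mathcal A')=O(\ell^{1/2})\|\varphi'\| .
\]
Take $\varphi=\chi\bar p$ with $\chi=\min(1,x/h)$. Using
$\int U\bar p=-\|p'\|^2/\zeta$ and $\|\mathcal A\|\le C\ell^{-1/2}$, we obtain
\begin{equation}
-\frac{\|p'\|^2}{\zeta}=\int\chi|p|^2\mathcal A+o(1)
+O\Big(\sqrt{\ell/h}+\int_0^h|U|\Big). \label{flux}
\end{equation}

If $x_\ell$ tends to an interior point, choose $h=\sqrt\ell$. By (\ref{tail}),
the errors in (\ref{flux}) tend to zero. The real part of the right side is
$\pi|p(x_\ell)|^2/a+o(1)$. That of the left side is nonpositive, since
$\re\zeta\to R>0$. So $p(x_\ell)\to0$.

If $x_\ell\to0$, choose $h=\ell$. The errors and the left side of (\ref{flux})
are then bounded. By the H\"older continuity of $p$, it follows that
$|p(x_\ell)|^2\int\mathcal A=O(1)$. But
$\int\mathcal A=(i/a)\log(x_\ell+\ell)+O(1)$ diverges. This proves the claim.

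The functions $\ell U(x_\ell+\ell\xi)$, extended by zero, have norm one in
$L^2(\mathbb R)$ and are bounded in $H^1(\mathbb R)$. By (\ref{tail}), a
subsequence converges in $L^2(\mathbb R)$ to some $V\ne0$. By the claim, $V$
solves $-dV''+ia\xi V=\nu V$ on the limiting domain, with the limiting values
of $a$ and $\nu$. If that domain were the whole line, the Fourier transform of
$V$ would be a multiple of $\exp[(dk^3/3-\nu k)/a]$, which is not square
integrable. So $x_\ell$ lies within $O(\ell)$ of an end $e$. Measuring $\xi$
inward from that end, we arrive at (\ref{airy}). \eop

\noindent\emph{Proof of Theorem 3.} The eigenvalues are the $\lambda$ at which
$Q(\lambda)$ is not invertible. By the energy identity,
$\re\lambda\le\max(\mu,0)$. For any fixed $\eta>0$ and small $D$, Lemma 4
therefore excludes eigenvalues with $\re\lambda\ge(m-\Lambda+\eta)\ell$.

Conversely, put $\lambda_0=\mu+i\omega(1)-\ell\nu_{1,1}$. Let $U_0$ be
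$\ell^{-1}\Ai(k_1(1-x)/\ell-j_1)$, cut off smoothly near $x=0$. Its norm is of
order $\ell^{-1/2}$, and $|KU_0|\le\int(1-y)|U_0(y)|\,dy\le C\ell$. The
curvature of $\omega$ and the cutoff contribute $O(\ell^{3/2})$ to
$\|Q(\lambda_0)U_0\|$. Hence
\begin{equation}
\|Q(\lambda_0)U_0\|\le C\ell^{3/2}\|U_0\|. \label{quasi}
\end{equation}
For small fixed $\eta$ and all small $D$, Lemma 4 gives
$\|Q(\lambda)^{-1}\|\le C_\eta/\ell$ on the circle
$|\lambda-\lambda_0|=\eta\ell$. If the circle enclosed no eigenvalue, the
maximum principle would extend this bound to $\lambda_0$. That contradicts
(\ref{quasi}) for small $D$. As $\re\lambda_0=(m-\Lambda)\ell$, the theorem
follows. \eop

Let $\mu_*$ be the infimum of the values of $\mu$ at which the cochlea fails to
forget its initial state. By failure we mean that no bound
$\|z_1(t)-z_2(t)\|\le Me^{-\gamma t}\|z_1(0)-z_2(0)\|$, with $\gamma>0$, holds
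for all pairs of solutions with a common input. Such a bound passes to the
linearization at the silent state, so it fails when that state is unstable.
Theorems 1 and 3 thus give
\begin{equation}
c\,D^{1/3}\;\le\;\mu_*\;\le\;(\Lambda+o(1))\,D^{1/3}.
\end{equation}
The requirement $\mu<0$ of \cite{Comment} is recovered as the limit $D\to0$.
With viscous coupling, the cochlea as a whole keeps a stability margin of order
$D^{1/3}$ when every oscillator is critical, and no sound can remove that
margin.

Several limits should be noted. We have determined the order of $\mu_*$, but
not its constant. The proofs use $D>0$, $R>0$ and a long-wave fluid. They do
not cover purely elastic coupling, and they do not contradict the simulations
mentioned in \cite{Comment}, which concern other models. Nor do they cover
active feed-forward coupling or the energy pumping of \cite{VerHulst}. Whether
measured response curves and two-tone suppression data \cite{TwoTone} favor a
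negative $\mu$ remains an empirical question. A constant-gain regime, a finite
bandwidth and a finite response time are not, by themselves, evidence for it.

\end{document}
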